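# FOUR PHASES IN A QUENCHED 2D FRUSTRATED ISING MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the $d=2$ Ising model of Pasquini and Serva, where the horizontal bonds of every second row equal $-\gamma$ with probability $p$ and $1$ otherwise. Using a constrained annealed average they found four phases, conjectured that one is glassy, and asked whether it survives with quenched disorder. We treat the quenched model rigorously near the fully frustrated point $p=\gamma=1$. For suitable $p$ and $\gamma$ we prove that, on cooling, the system is paramagnetic, ferromagnetic, paramagnetic again and antiferromagnetic. We obtain the phase boundaries and the order parameters to leading order in $1-p$. The low temperature paramagnet is not glassy: its correlations along the rows decay exponentially with probability one, and its replica overlap vanishes.

PACS NUMBERS: 05.50.+q, 75.10.Nr

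## 1. Introduction

In a frustrated magnet, cooling can destroy order. For periodic planar Ising models this reentrance can be computed exactly, and sequences of several transitions are known [1,2]. With quenched disorder much less is established. Layered disorder reduces to products of random matrices [3], but it is long range correlated. For independent bonds on the square lattice there is numerical evidence of reentrance [4].

The closest rigorous result we know is due to Pei [5]. He gives a computer-assisted proof of the sequence paramagnet, ferromagnet, paramagnet for independent $\pm J$ bonds on a decorated lattice. Each bond of the square lattice is replaced there by a gadget of 20032 edges, and the proof relies on summing the gadgets out.

Pasquini and Serva [6] proposed a short range model on the plain square lattice. They found a narrow paramagnetic region between a ferromagnet and an antiferromagnet, and conjectured that it is glassy. They averaged the partition function at fixed frustration, and named as their main open question whether the region is an artefact of this approximation.

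In this paper we answer that question, and disprove the conjecture, near Villain's fully frustrated point [7]. The four phases exist in the quenched model, and the annealed transition lines are correct to leading order. The nonrandom limit is the domino model of [8]. Order induced by dilution in a domino model was discussed in [9], and the strong effect of disorder on Villain's model was seen numerically in [10].

We regard the random Ising model as a localization problem for free fermions, as in [11], and expand around a coherent potential [12]. Rare regions are treated by multiscale analysis [13], with the decomposition into chunks of [14]. The paramagnet is recognized by a mod 2 index [15]. Two observations make these tools work for two-valued disorder. Positivity of the Gibbs weights bounds every local resolvent, which replaces a Wegner estimate. Also, the fourth power of a spin correlation is a determinant governed by the neighbourhoods of the two spins.

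The plan is the following.

In section 2 we define the model and a nonrandom reference system.

In section 3 we control the quenched fermion propagator.

In section 4 we find the transitions of the reference system and compare them with those of [6].

In section 5 we state and prove the quenched phase diagram.

In section 6 we discuss what remains open.

## 2. Effective medium

The Hamiltonian is

$$\mathcal H=-\sum_{i,j}\left(\sigma_{i,j}\sigma_{i+1,j}+J_{i,j}\sigma_{i,j}\sigma_{i,j+1}\right).$$

For even $i$, $J_{i,j}=1$. For odd $i$ the $J_{i,j}$ are independent, equal to $-\gamma$ with probability $p$ and to $1$ with probability $\varepsilon=1-p$. We call a random bond equal to $1$ a *defect*. A bar denotes the disorder average.

On an infinite cylinder with an even number $M$ of columns the Gibbs state is unique. We write $\langle\cdot\rangle$ for its limit as $M\to\infty$, whose existence is proved below. Put

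$$y=e^{-2\beta},\qquad \Delta=\beta(\gamma-1)-2\varepsilon,\qquad L=\ln(1/\varepsilon).$$

Throughout, $\varepsilon$ is small and

$$|\Delta|\le\varepsilon^{9/10},\qquad y\le\varepsilon^{9/10},\qquad \beta\le1/\varepsilon,\qquad \big||\Delta|-2y\big|\ge\varepsilon^{51/50}.\tag{2.1}$$

Constants $C,c$ are absolute, while $C_*$ may depend on $\varepsilon,\beta,\gamma$. The symbol $o(1)$ refers to $\varepsilon\to0$, uniformly under (2.1). Distances are in the maximum norm.

The reference state $\langle\cdot\rangle_0$ is obtained by replacing $\beta J_{i,j}$ on the odd rows by

$$K=-\beta\gamma+2\varepsilon=-\beta-\Delta .$$

Label the random bonds by $x=(j,k)\in\mathbb Z^2$, and set $\tau_x=\sigma_{2k+1,j}\sigma_{2k+1,j+1}$, $n_x=(1+\tau_x)/2$ and $\rho=\langle n_x\rangle_0$. Restoring the true coupling at $x$ multiplies the weight, up to a constant, by $1+t_x(n_x-\rho)$, where

$$t_x=\frac{v_x}{1+\rho v_x},\qquad v_x=e^{2(\beta J_x-K)}-1 .$$

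On a defect $0<1/\rho-t_x=O(y^2)$, and elsewhere $t_x=-4\varepsilon+O(\varepsilon^2)$. Lemma 1 will give $\rho=\frac14+O(\varepsilon^{4/5})$, so that

$$\overline{t_x}=O(\varepsilon^{9/5}).\tag{2.2}$$

This cancellation is the reason for our choice of $K$.

A *pattern* is a finitely supported field $u$ with each $u_x$ between $0$ and $t_x$. The state $\langle\cdot\rangle_u$ is $\langle\cdot\rangle_0$ reweighted by $\prod_x f_x$, where $f_x=1+u_x(n_x-\rho)$. Since $e^{-C\beta}\le f_x\le C$, it is an Ising state with real couplings bounded by $C\beta$.

## 3. Solution of the model

### The reference system

The transfer matrix between consecutive odd rows is $\mathcal T=\mathcal D(K/2)\,V\mathcal D(\beta)V\,\mathcal D(K/2)$, where

$$\mathcal D(K)=e^{K\sum\sigma^z_j\sigma^z_{j+1}},\qquad V=e^{K^*\sum\sigma^x_j},\qquad \tanh K^*=y .$$

Following [16], introduce Majorana operators $\psi_j=(a_j,b_j)$ with $\sigma^z_j\sigma^z_{j+1}=\mathrm i a_jb_j$ and $\sigma^x_j=\mathrm i b_{j-1}a_j$. Each factor of $\mathcal T$ is the exponential of a quadratic form. The dominant eigenvector is the corresponding vacuum, with antiperiodic momenta $q$. Let

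$$\mathsf s_1=\begin{pmatrix}0&\mathrm i\\-\mathrm i&0\end{pmatrix},\qquad \mathsf s_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathsf s_q=\mathsf s_1\cos q+\mathsf s_2\sin q .$$

Then $\mathcal T^{-1}\psi\mathcal T=\mathsf T\psi$, with

$$\mathsf T(q)=e^{K\mathsf s_1}e^{-2K^*\mathsf s_q}e^{2\beta\mathsf s_1}e^{-2K^*\mathsf s_q}e^{K\mathsf s_1}=w_0+w_1\mathsf s_1+w_2\mathsf s_2 .$$

Writing $\mathrm{ch}=\cosh2\beta$ and $\mathrm{sh}=\sinh2\beta$, multiplication gives

$$w_0\pm w_1=e^{\pm2K}\left[e^{\pm2\beta}+\frac{2\,\mathrm{ch}}{\mathrm{sh}^2}-\frac{2\,\mathrm{ch}}{\mathrm{sh}}\Big(1\pm\frac{\mathrm{ch}}{\mathrm{sh}}\Big)\cos q\pm\frac{2\cos^2q}{\mathrm{sh}}\right],$$

$$w_2=-2\sin q\left(\frac{\mathrm{ch}^2}{\mathrm{sh}^2}-\frac{\cos q}{\mathrm{sh}}\right).$$

Up to errors $O(\varepsilon^{9/10})$ in the coefficients of these trigonometric polynomials,

$$w_0=1+2\sin^2q,\qquad w_1=-2\sin^2q,\qquad w_2=-2\sin q .\tag{3.1}$$

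Moreover $K^*=y+O(y^3)$ and, exactly,

$$w_1(0)=-\sinh(2\Delta+4K^*),\qquad w_1(\pi)=-\sinh(2\Delta-4K^*).\tag{3.2}$$

Since $\det\mathsf T=1$, we can write $w_0=\cosh\omega$ and $w_1\mathsf s_1+w_2\mathsf s_2=\mathsf N\sinh\omega$, with $\mathsf N^2=1$. In the vacuum, $\langle\psi\psi^T\rangle=1-\mathsf N$. The time-ordered propagator $G_0$ between odd rows, antisymmetrized at coinciding points, is therefore $e^{-|k|\omega}(\operatorname{sgn}k-\mathsf N)$. Its full Fourier transform is

$$\hat G_0(q,\theta)=-\frac{\mathrm i\sin\theta+w_1\mathsf s_1+w_2\mathsf s_2}{w_0-\cos\theta}.\tag{3.3}$$

Let $\Gamma$ be $G_0$ with its on-site block $G_0(0)=-(2\rho-1)\mathsf s_1$ removed. For a pattern $u$, let $B$ be multiplication by $u_x\mathsf s_1/2$. Put $\mu=c_0\varepsilon^{51/50}$, with $c_0$ a small absolute constant.

**Lemma 1.**

(a) *If $\nabla$ is a difference with step $(2,0)$ or $(0,1)$, then*

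$$|\Gamma(x)|\le\frac{Ce^{-4\mu|x|}}{1+|x|},\qquad|\nabla\Gamma(x)|\le\frac{Ce^{-4\mu|x|}}{(1+|x|)^2}.$$

(b) $\rho=\frac14+O(\varepsilon^{4/5})$.

(c) *Fix $n$. For small $\varepsilon$, the restriction of $1-\Gamma B$ to any set of at most $n$ defects has an inverse bounded by a constant depending only on $n$.*

*Proof.* (a) Let $\xi$ be the distance of $(q,\theta)$ from the nearer of $(0,0)$ and $(\pi,0)$, plus the value of $|w_1|$ at that point. By (2.1) and (3.2), $\xi\ge c\varepsilon^{51/50}$. We have $w_0^2=1+w_1^2+w_2^2$ and $|w_2|\asymp|\sin q|$, and $w_1$ is even. Hence the denominator of (3.3) is of order $\xi^2$ and the numerator is $O(\xi)$. The gradient of the denominator is $O(\xi)$, so both estimates persist on complex balls of radius $c\xi$.

Shift the contour by $4\mu$ in the direction of the larger coordinate of $x$. By Cauchy's estimates, the derivatives of order $m$ of the shifted symbol are $O(\xi^{-1-m})$. After a smooth dyadic decomposition and integration by parts, the shell $\xi\asymp2^{-l}$ contributes at most $C2^{-l}(1+2^{-l}|x|)^{-3}e^{-4\mu|x|}$. Summing over $l$ gives the first bound. A difference multiplies the symbol by a factor $O(\xi)$, which gives the second.

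(b) We have $2\rho-1=\int w_1(w_1^2+w_2^2)^{-1/2}dq/2\pi$. Using (3.1) changes the integrand by at most $C\min(1,\varepsilon^{9/10}/|\sin q|)$. The integral then becomes $-\int|\sin q|(1+\sin^2q)^{-1/2}dq/2\pi=-\frac12$.

(c) Write $1-\Gamma B=1-\rho u+\mathsf Cu$, with $\mathsf C=(1-G_0\mathsf s_1)/2$. The Hermitian part of the symbol of $\mathsf C$ is

$$\frac{w_0+w_1-\cos\theta}{2(w_0-\cos\theta)}\ge c(1-\cos\theta)-\frac{C\varepsilon^{9/10}}{w_0-\cos\theta}.$$

The last term has integral $O(\varepsilon^{9/10}L)$. If $g$ is supported on $n$ points, then $|\hat g|^2\le n\|g\|^2$, so $\hat g$ cannot concentrate near $\theta=0$. Thus $\operatorname{Re}(g,\mathsf Cg)\ge c_n\|g\|^2$.

On defects $0\le u\le1/\rho$, whence $\operatorname{Re}(ug,(1-\Gamma B)g)\ge c_n\|ug\|^2$. This bounds $ug$, and then $g=(1-\Gamma B)g+\Gamma Bg$, in terms of $(1-\Gamma B)g$. ∎

On the cylinder, $G_0$ is replaced by its alternating sum over periodic images. For large $M$ the lemma remains valid, and $\rho$ changes by an exponentially small amount.

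### Adding a pattern

Let $G_u$ be the propagator in the state $\langle\cdot\rangle_u$, with each fermion inserted between the two halves of the weight of its row. Let $\mathsf G$ be its restriction to one odd row. Define

$$\Gamma[u]=(1-\Gamma B)^{-1}\Gamma,\qquad \lambda_x^2=(1-\rho u_x)(1+(1-\rho)u_x).$$

Note that $e^{-C\beta}\le\lambda_x\le C$ and $|\lambda_x-1|\le C|t_x|$.

**Lemma 2.** *For every pattern the following hold.*

(a) *$\Gamma[u]$ exists and is antisymmetric. For $x\ne x'$, $G_u(x,x')=\lambda_x\lambda_{x'}\Gamma[u](x,x')$. On the diagonal, $\mathrm i\Gamma[u]_{ab}(x,x)=2\langle(n_x-\rho)/f_x\rangle_u$.*

(b) $|\Gamma[u](x,x')|\le e^{C\beta(1+|x-x'|)}$.

(c) *$\mathsf G^2=1$. If $I$ is the set of bonds between $\sigma_{i,j}$ and $\sigma_{i,j+n}$, and $Y=\mathsf G_{II^c}$, then*

$$\langle\sigma_{i,j}\sigma_{i,j+n}\rangle_u=\operatorname{Pf}(\mathrm i\mathsf G_{II}),\qquad\langle\sigma_{i,j}\sigma_{i,j+n}\rangle_u^4=\det\mathsf G_{II}^2=\det(1+YY^T).\tag{3.4}$$

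*Proof.* We work on the cylinder and then let $M\to\infty$ at fixed $u$.

(a) Each $f_x-1$ is a centred bilinear, so Wick's theorem applies with the on-site contractions omitted. This is a Gaussian Grassmann integral with covariance $\Gamma$ and weight $\exp(\frac12\psi^TB\psi)$. Hence $\det(1-\Gamma B)=\langle\prod f_x\rangle_0^2>0$, and the new covariance is $\Gamma[u]$. Inserting $\psi_x$ or $a_xb_x$ in the integral removes the factor $f_x$. Since $\psi_x$ anticommutes with $\tau_x$, we have $f_x^{1/2}\psi_xf_x^{1/2}=\lambda_x\psi_x$. Both formulae follow.

(b) Conjugation by one factor of the transfer matrix mixes neighbouring Majorana operators, with coefficients at most $e^{C\beta}$. Moving one fermion to the row of the other, we are reduced to equal-time bilinears, at a cost $e^{C\beta|k-k'|}$.

Such a bilinear is, up to a phase, a product of $O(1+|x-x'|)$ Pauli matrices. It is evaluated between the vectors $\langle\Phi_+|$ and $|\Phi_-\rangle$ representing the upper and lower half systems. Their entries are positive and change by a factor at most $e^{C\beta}$ under one spin flip. This bounds $G_u$, and (a) then bounds $\Gamma[u]$.

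(c) Both vectors are Gaussian, so each is annihilated by an $M$-dimensional space of linear forms in the $2M$ Majorana operators. As $\langle\psi\psi^T\rangle=1+\mathsf G$ and $\mathsf G^T=-\mathsf G$, the matrix $\mathsf G$ equals $-1$ on one space and $+1$ on the other. Thus $\mathsf G^2=1$. The Pfaffian is Wick's theorem for $\prod_{x\in I}\tau_x$, and the $II$ block of $\mathsf G^2=1$ reads $\mathsf G_{II}^2=1+YY^T$. ∎

### Good blocks

Let $\ell$ be the even integer nearest to $\varepsilon^{-3/5}$, and put

$$R=\varepsilon^{-1/3},\qquad\delta=\varepsilon^{1/12},\qquad A=\varepsilon/\mu=\varepsilon^{-1/50}/c_0 .$$

Tile the random bonds by rectangular blocks with even sides between $\ell$ and $2\ell$. A defect is *crowded* if another defect lies within distance $R$. A block is *good* if:

1. for each parity of $j$, its number of defects is within a factor $1\pm\delta$ of the mean;
2. it contains at most $N_0$ crowded defects.

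By Chernoff's bound, the first condition fails with probability at most $\exp(-c\varepsilon^{-1/30})$.

For the second, take a maximal family of disjoint pairs of defects, each pair meeting the block and having diameter at most $R$. Every other crowded defect of the block is within $R$ of a paired one. These other defects are more than $R$ apart, so at most four are close to any paired one. Failure therefore requires $N_0/10$ pairs, and has probability at most $(C\ell^2R^2\varepsilon^2)^{N_0/10}=(C\varepsilon^{2/15})^{N_0/10}$.

So the probability of a bad block is below any prescribed power of $\varepsilon$ if the constant $N_0$ is large. The states of mutually nonadjacent blocks are independent.

We use the norms

$$\|F\|_\kappa=\sup_x\sum_{x'}|F(x,x')|e^{\kappa|x-x'|},\qquad\|F\|=\|F\|_\mu,\qquad|F|_\infty=\sup_{x,x'}|F(x,x')|e^{\mu|x-x'|},$$

and the local quantity

$$h(x)=\sum_{|z-x|\le2\ell}\frac{|t_z|}{1+|x-z|}.$$

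**Lemma 3.** *Let $U$ be a finite union of good blocks, and $u=st\mathbf 1_U$ with $0\le s\le1$. Then $\|(1-\Gamma B)^{-1}\|\le CA$. On the plane, for $x\ne x'$ in the same row,*

$$|\Gamma[u](x,x')-\Gamma(x-x')|\le CA\big(h(x)+h(x')+\delta A^2\big)\frac{e^{-\mu|x-x'|}}{|x-x'|}.\tag{3.5}$$

*Proof.* By (2.2) and the first condition, every block $Q$ and each of its two parity classes $Q'$ satisfy

$$\sum_{z\in Q}|u_z|\le C\varepsilon\ell^2,\qquad\Big|\sum_{z\in Q'}u_z\Big|\le C\delta\varepsilon\ell^2 .\tag{3.6}$$

With a Lipschitz cutoff at scale $\ell$, split $\Gamma=\Gamma^{\rm s}+\Gamma^{\rm l}$, where $\Gamma^{\rm s}=\Gamma$ for $|x|\le\ell$ and $\Gamma^{\rm s}=0$ for $|x|>2\ell$. Then $|\Gamma^{\rm l}|\le Cg_1$ and $|\nabla\Gamma^{\rm l}|\le Cg_2$, with $g_m(x)=e^{-4\mu|x|}(\ell+|x|)^{-m}$. The $g_m$ vary by bounded factors over a block, and

$$\sum e^{\mu|x|}g_1\le C/\mu,\qquad\sum e^{\mu|x|}g_2+\sum e^{2\mu|x|}g_1^2\le CL .$$

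*Short range.* Group the defects of $U$ into clusters by joining those within distance $R$. A cluster has at most $4N_0$ elements, since $4N_0+1$ connected ones would be crowded and would lie in four blocks.

Write $\Gamma^{\rm s}B=F_1+F_2$. Here $F_1$ keeps the entries $(x,z)$ for which $z$ is a defect and $x$ is within $R$ of its cluster. At most four clusters are within $R$ of a point, so $\|F_1\|\le C$. Only the columns of $F_1$ at defects are nonzero, and on the defects $F_1$ is block diagonal over clusters. Lemma 1(c) thus gives $\|(1-F_1)^{-1}\|\le C$.

By (3.6), $\|F_2\|\le C(\varepsilon\ell^2/R+\varepsilon\ell)\le C\delta$. Consequently $W=(1-\Gamma^{\rm s}B)^{-1}$ satisfies $\|W\|\le C$.

*Long range.* From (3.6), $\|\Gamma^{\rm l}B\|\le CA$. Next,

$$\sum_{z\in Q}|u_z|\sum_{z'}|\Gamma^{\rm s}(z-z')||u_{z'}|\le C\big(\varepsilon^2\ell^3+\delta\varepsilon\ell^2+N_0\big)\le C\delta\varepsilon\ell^2 .$$

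The three terms come from the ordinary bonds, the uncrowded defects and the crowded defects $z$. Hence $\|\Gamma^{\rm l}B\Gamma^{\rm s}B\|\le C\delta A$.

In $\Gamma^{\rm l}B\Gamma^{\rm l}$, replace both kernels on each parity class by their values at one point of the class. By (3.6), the result and the error together give $|\Gamma^{\rm l}B\Gamma^{\rm l}|\le C\varepsilon(\delta\,g_1*g_1+\ell\,g_1*g_2)$. Therefore

$$\|\Gamma^{\rm l}B\Gamma^{\rm l}B\|\le C\varepsilon^2(\delta/\mu^2+\ell L/\mu)\le C\delta A^2 .$$

Put $Z=\Gamma^{\rm l}BW$. Using $W=1+\Gamma^{\rm s}BW$ in the first factor of $Z^2$, we get $\|Z^2\|\le C\delta A^2=o(1)$. So $(1-Z)^{-1}=(1+Z)(1-Z^2)^{-1}$ has norm at most $CA$. The same holds for

$$\mathcal W=(1-\Gamma B)^{-1}=W(1-Z)^{-1}.$$

*Pointwise bound.* Let $\hat\jmath$ be multiplication by the column index, and $D=[\hat\jmath,\Gamma]=D^T$. Then

$$[\hat\jmath,\Gamma[u]]=\mathcal WD\mathcal W^T .$$

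By Lemma 1(a), $|D(x)|\le Ce^{-4\mu|x|}$, and $D$ oscillates by at most $C\ell g_1$ on a parity class. The replacement used above gives $|\Gamma^{\rm l}BD|_\infty\le C\varepsilon(\delta/\mu+\ell L)\le C\delta A$. Since $ZD=\Gamma^{\rm l}BD+\Gamma^{\rm l}B\Gamma^{\rm s}B\,WD$, also $|ZD|_\infty\le C\delta A$. Now

$$\mathcal WD-D=\Gamma^{\rm s}B\,WD+\mathcal WZD,$$

whose entries are at most $C(h(x)+\delta A^2)e^{-\mu|x-x'|}$. Finally,

$$\mathcal WD\mathcal W^T-D=(\mathcal WD-D)+\mathcal W(\mathcal WD-D)^T .$$

Dividing by $j-j'$ gives (3.5). ∎

### Bad blocks

Let $U$ now be any finite union of blocks. Put $r_0=2\ell$ and $r_{\nu+1}=2^\nu\varepsilon^{-3}r_\nu$. A *chunk* of level $0$ is a bad block of $U$. A chunk of level $\nu+1$ is a union of two disjoint chunks of level $\nu$ with diameter at most $r_{\nu+1}$. Let $E_\nu$ be the union of all chunks of level $\nu$.

The maximal number $m_\nu$ of possible chunks through a given block obeys $m_{\nu+1}\le Cr_{\nu+1}^2m_\nu^2$. Hence $m_\nu\le\varepsilon^{-C_12^\nu}$, with $C_1$ independent of $N_0$. A chunk contains at least $2^\nu/9$ mutually nonadjacent blocks. We can therefore fix $N_0$ so that every block satisfies

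$$\operatorname{Prob}(Q\subset E_\nu)\le\varepsilon^{100\cdot2^\nu}.\tag{3.7}$$

**Lemma 4.** *For $0\le s\le1$, let $\Gamma_\nu=\Gamma[st\mathbf 1_{U\setminus E_\nu}]$. Then $\|\Gamma_\nu\|_{\mu/2}\le e^{\beta r_\nu}$, and*

$$|(\Gamma_{\nu+1}-\Gamma_\nu)(x,x')|\le\exp\Big(C\beta r_\nu-\frac\mu4\big(|x-x'|+\operatorname{dist}(x,E_\nu)\big)\Big).\tag{3.8}$$

*Proof.* We show by induction that $\|\Gamma_\nu\|_{\mu_\nu}\le e^{\beta r_\nu}$, where $\mu_\nu=\mu(1+2^{-\nu})/2$. Lemma 3 gives the case $\nu=0$.

Take two points of $S=E_\nu\setminus E_{\nu+1}$, and a chunk of level $\nu$ through each. If the chunks meet, the points are within $2r_\nu$. Otherwise their union has diameter above $r_{\nu+1}$, and the points are more than $r_{\nu+1}/2$ apart. So $S$ consists of islands of diameter at most $2r_\nu$, separated by $r_{\nu+1}/2$.

With $B'$ the operator $B$ of the pattern $st\mathbf 1_S$,

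$$\Gamma_{\nu+1}-\Gamma_\nu=\Gamma_\nu B'(1-\Gamma_\nu B')^{-1}\Gamma_\nu ,$$

and the inverse is needed only on $S$. The block of $1-\Gamma_\nu B'$ on a single island has inverse $1+\Gamma[u']B'$, restricted to that island. Here $u'$ is the pattern of $\Gamma_\nu$ with only this island added. By Lemma 2(b), this inverse has norm at most $e^{C\beta r_\nu}$, whatever the couplings in the island.

The entries joining different islands have $\mu_{\nu+1}$-norm at most

$$C\exp\big(\beta r_\nu-(\mu_\nu-\mu_{\nu+1})r_{\nu+1}/2\big)=C\exp\big(\beta r_\nu-\mu\varepsilon^{-3}r_\nu/8\big).$$

Since $\mu\varepsilon^{-3}/\beta\to\infty$, a Neumann series bounds the whole inverse on $S$ by $2e^{C\beta r_\nu}$ in that norm. This gives (3.8) and $\|\Gamma_{\nu+1}\|_{\mu_{\nu+1}}\le e^{C\beta r_\nu}\le e^{\beta r_{\nu+1}}$. ∎

### The thermodynamic limit

For large $N$, choose the largest $\nu$ with $\beta r_\nu\le N^{1/5}$. At fixed $\varepsilon$ we have $\ln r_\nu=O(\nu^2)$, so $2^\nu/\ln N\to\infty$. If $U$ has $O(N^2)$ blocks, (3.7) and Lemma 4 give

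$$\|\Gamma[t\mathbf 1_U]\|_{\mu/2}\le\exp(N^{1/5}),\tag{3.9}$$

except with a probability that decays faster than any power of $N$.

Suppose two patterns satisfy (3.9), at scales comparable to $N$, and agree within distance $N$ of the origin. The identity $\Gamma[u']-\Gamma[u]=\Gamma[u](B'-B)\Gamma[u']$ shows that, within distance $N/2$ of the origin,

$$|\Gamma[u'](x,x')-\Gamma[u](x,x')|\le\exp(CN^{1/5}-\mu N/4).\tag{3.10}$$

Let $U_N$ be the union of the blocks meeting $[-N,N]^2$, and $u_N=t\mathbf 1_{U_N}$. By the Borel–Cantelli lemma, $\Gamma[u_N]$ converges entrywise with probability one.

Every even local observable is a polynomial in nearby fermions. Indeed horizontal bonds are bilinears, and a vertical bond is inserted through $\sigma_j^zV\sigma_j^z=Ve^{-2K^*\sigma^x_j}$. Odd observables have zero mean. By Wick's theorem, $\langle\cdot\rangle_{u_N}$ therefore converges to a Gibbs state of the quenched model. By (3.10) the limit does not depend on the centre of the boxes, so it is translation covariant.

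This limit is $\langle\cdot\rangle$. To see it, note that (3.9) and (3.10) also hold on the cylinder, and take $N=\lfloor M/8\rfloor$. On $U_N$ the reference kernels of plane and cylinder differ by $O(e^{-\mu M})$. By (3.9), the two kernels $\Gamma[u_N]$ then differ there by $O(e^{-c\mu M})$.

On the cylinder, pass from $u_N$ to the patterns containing all the disorder with $|k|\le N'$, rounded up to whole blocks, for $N'=M,M+1,\dots$. The corresponding states converge to the unique Gibbs state of the cylinder. With probability one, the sum of the errors (3.10) tends to zero as $M\to\infty$.

## 4. Transitions

In the reference system $\mathsf G=-\mathsf N$. As in [17], formula (3.4) becomes a Toeplitz determinant:

$$\langle\sigma_{i,j}\sigma_{i,j+n}\rangle_0=\det T_n(\varphi),\qquad\varphi=P/|P|,\qquad P=w_1-\mathrm iw_2 .$$

With $z=e^{\mathrm iq}$, the function $z^2P$ is a real quartic. By (3.1) it is close to $(z^2-1)(z^2+2z-1)/2$. Put $r=\sqrt2-1$. By (3.2), the roots are

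$$1+(\Delta+2y)(1+o(1)),\qquad-1+(\Delta-2y)(1+o(1)),\qquad r+o(1),\qquad-1/r+o(1).$$

For $|\Delta|<2y$, only one root is inside the unit circle and $\varphi$ has winding number $-1$.

For $|\Delta|>2y$, put $\zeta=-\operatorname{sgn}\Delta$. Then $\zeta P$ is a positive multiple of

$$(1-\alpha_1/z)(1-\alpha_2/z)(1-\alpha_3z)(1-\alpha_4z),$$

with real $\alpha_l\in(-1,1)$ close to $\zeta,r,-\zeta,-r$ respectively.

**Lemma 5.** *If $|\Delta|>2y$, then $\zeta^n\det T_n(\varphi)\to m_*^2$, where*

$$m_*^2=(1+o(1))\,(\sqrt2-\zeta)\left(\frac{|\Delta^2-4y^2|}{2}\right)^{1/4}\ge c\,\varepsilon^{51/100}.\tag{4.1}$$

*Moreover, the operator norm of $T_n(\varphi)^{-1}$ is at most $CL$ for all large $n$.*

*Proof.* The Fourier coefficients of $\ln\zeta\varphi$ are $c_0'=0$ and $c_k'=-c_{-k}'=\frac1{2k}\sum_le_l\alpha_l^k$ for $k>0$, with signs $e=(1,1,-1,-1)$. The strong Szegő theorem [18] gives the limit

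$$\exp\sum_{k>0}kc_k'c_{-k}'=\prod_{l,l'}(1-\alpha_l\alpha_{l'})^{e_le_{l'}/4}.$$

Inserting the roots, the fourth power of this product is asymptotic to

$$|\Delta^2-4y^2|\,\Big(\frac{1-r^2}{1+r^2}\Big)^2\Big(\frac{1-\zeta r}{1+\zeta r}\Big)^4 .$$

The second factor is $\frac12$ and the third is $(\sqrt2-\zeta)^4$, which proves (4.1).

For the inverse we use a factorization of Helson–Szegő type. The function $(1-\alpha_1/z)(1-\alpha_3z)$ has positive real part on the circle, so its argument $\vartheta$ satisfies $|\vartheta|<\pi/2$. The function

$$\chi(z)=\Big(\frac{1-\alpha_3z}{1-\alpha_1z}\Big)^{1/2L}\Big(\frac{1-\alpha_4z}{1-\alpha_2z}\Big)^{1/2}$$

is analytic in the disc, and $|\chi|^{\pm1}\le C$ because $1-|\alpha_l|\ge c\varepsilon^{51/50}$. The half-line Toeplitz operator factors as

$$T(\zeta\varphi)=T(1/\bar\chi)\,T(e^{\mathrm i(1-1/L)\vartheta})\,T(\chi).$$

The middle factor has Hermitian part at least $\sin(\pi/2L)\ge1/L$, so $T(\varphi)^{-1}$ has norm at most $CL$. For a continuous symbol with $T(\varphi)$ invertible, the norms of $T_n(\varphi)^{-1}$ converge to that of $T(\varphi)^{-1}$ [18, Ch. 3]. ∎

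The lines $\Delta=\pm2y$ agree to leading order with those of [6]. There a random bond has the weight $e^{-\beta\gamma\tau}+we^{-\beta(1+\gamma)}e^{\beta\tau}$, with $w$ chosen so that the density of defects is $\varepsilon$. The effective coupling $K'$ obeys $e^{2K'}=e^{-2\beta\gamma}(1+w)(1+O(wy^2))$. The constraint reads $\varepsilon=\rho(K')\,w/(1+w)+O(wy^2)$. The computation in Lemma 1(b) then gives $w=4\varepsilon+O(\varepsilon^{9/5})$, so $K'=K+O(\varepsilon^{9/5})$.

## 5. Phases

We can now describe the quenched model. For $\zeta=\pm1$, let $m_N$ be the average of $\zeta^j\sigma_{i,j}$ over the odd-row sites of an $N\times N$ box. It is the magnetization of the random rows for $\zeta=1$, and their horizontally staggered magnetization for $\zeta=-1$. Let $q_N$ be the overlap of two independent replicas, averaged over all sites of the box.

**Theorem.** *There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $\beta,\gamma$ satisfying (2.1), the state $\langle\cdot\rangle$ exists with probability one and has the following properties.*

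(i) *It is ferromagnetic ($\zeta=1$) for $\Delta<-2y$, and antiferromagnetic ($\zeta=-1$) for $\Delta>2y$. For odd $i$ and all large $n$ and $N$, both $\zeta^n\overline{\langle\sigma_{i,j}\sigma_{i,j+n}\rangle}$ and $\overline{\langle m_N^2\rangle}$ equal*

$$(1+o(1))\,(\sqrt2-\zeta)\left(\frac{|\Delta^2-4y^2|}{2}\right)^{1/4}.$$

(ii) *It is paramagnetic for $|\Delta|<2y$. On every row, even or odd,*

$$\operatorname{Prob}\big(|\langle\sigma_{i,j}\sigma_{i,j+n}\rangle|>e^{-\mu n/20}\big)$$

*decays faster than any power of $n$. Hence these correlations decay exponentially with probability one, and $\overline{\langle\sigma_{i,j}\sigma_{i,j+n}\rangle^2}$ decays faster than any power. Moreover $\overline{\langle q_N^2\rangle}$ and, for both signs $\zeta$, $\overline{\langle m_N^2\rangle}$ are at most $C_*/N$.*

*Proof of (i).* Fix a finite union of blocks $U$, and let $u=st\mathbf 1_U$. Call a bond $e$ *typical* if $\operatorname{dist}(e,E_\nu)\ge r_{\nu+1}$ for every $\nu$, and

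$$\Theta(e)=\sum_{x\text{ in the row of }e}h(x)^2\frac{e^{-\mu|x-e|}}{1+|x-e|}\le\varepsilon^{1/10}.$$

By (3.7), the first requirement fails with probability at most $\varepsilon$. By independence, $\overline{h^2}\le C(\varepsilon L+\varepsilon^2\ell^2)\le C\varepsilon^{4/5}$. Markov's inequality then shows that $e$ is typical except with probability $C\varepsilon^{7/10}L$.

Suppose both end bonds $e_1,e_2$ of $I$ are typical. We compare $Y$ with its reference value $Y_0$ in the Hilbert–Schmidt norm $\|\cdot\|_{\rm HS}$. By Lemma 2(a), the entries of $Y-Y_0$ are

$$\lambda_x\lambda_{x'}(\Gamma[u]-\Gamma_0)+\lambda_x\lambda_{x'}(\Gamma_0-\Gamma)+(\lambda_x\lambda_{x'}-1)\Gamma ,$$

with $\Gamma_0$ as in Lemma 4.

For $x\in I$ and $x'\notin I$, some end bond lies within $|x-x'|$ of $x$. Hence $|x-x'|+\operatorname{dist}(x,E_\nu)\ge(|x-x'|+r_{\nu+1})/2$. By (3.8), the first term has norm at most

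$$\frac C\mu\sum_\nu e^{C\beta r_\nu-\mu r_{\nu+1}/8}\le\varepsilon .$$

The other two terms obey the bound (3.5). Summing squares gives, for every $s\in[0,1]$,

$$\|Y-Y_0\|_{\rm HS}^2\le C\varepsilon^2+CA^2\big(\Theta(e_1)+\Theta(e_2)+\delta^2A^4L\big)\le\varepsilon^{1/25}.$$

Lemma 1(a) gives $\|Y_0\|_{\rm HS}^2\le CL$. For large $n$, Lemma 5 bounds the operator norm of $(1+Y_0Y_0^T)^{-1}$ by $CL^2$. Therefore

$$(1+Y_0Y_0^T)^{-1}(YY^T-Y_0Y_0^T)$$

has trace norm $O(L^{5/2}\varepsilon^{1/50})=o(1)$.

By (3.4), the ratio of the correlation to its reference value has fourth power $1+o(1)$. The ratio is real, continuous in $s$, and equal to $1$ at $s=0$. So the ratio itself is $1+o(1)$ at $s=1$.

Atypical ends contribute $O(\varepsilon^{7/10}L)$ to the disorder average, which is $o(m_*^2)$ by (4.1). Thus, for $u=t\mathbf 1_U$,

$$\zeta^n\overline{\langle\sigma_{i,j}\sigma_{i,j+n}\rangle_u}=(1+o(1))\,m_*^2\tag{5.1}$$

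for all large $n$, uniformly in $U$, $j$ and odd $i$. Letting $U$ grow proves the claim for the correlation. The upper bound on $\overline{\langle m_N^2\rangle}$ follows by the Cauchy–Schwarz inequality over rows.

For the lower bound we must show that different rows align. In the reference state, the ergodic theorem gives the limits $\mathfrak m_i=\lim n^{-1}\sum_{j=1}^n\zeta^j\sigma_{i,j}$. Even observables are mixing under horizontal shifts, by Wick's theorem and Lemma 1(a). So the shift-invariant products $\mathfrak m_i\mathfrak m_{i'}$ are constants, and $\mathfrak m_i^2=m_*^2$ for odd $i$. Reflection positivity across row $i+1$ gives $\langle\mathfrak m_i\mathfrak m_{i+2}\rangle_0\ge0$. Hence all the odd-row limits equal one variable $\mathfrak m=\pm m_*$.

This remains true in $\langle\cdot\rangle_u$, which has a bounded density with respect to $\langle\cdot\rangle_0$. Averaging (5.1) over $n$ gives $\overline{\langle m_N\mathfrak m\rangle_u}=(1+o(1))m_*^2$. By Cauchy–Schwarz, $\overline{\langle m_N^2\rangle_u}\ge(1-o(1))m_*^2$. Since $m_N^2$ is local, we may let $U$ grow. ∎

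*Proof of (ii).* Let $H$ be the half row that starts at the first bond of $I$ and contains $I$. Take first an odd row. We claim that $\mathsf G_{HH}$ has a kernel of odd dimension, for every pattern.

In the reference system, $\mathsf G_{HH}$ has off-diagonal blocks proportional to $T(\varphi)$ and its transpose. The winding number of $\varphi$ is $-1$, so $T(\varphi)$ is Fredholm with index $1$ [18]. The claim follows for $u=0$.

By Lemma 2(a), a pattern changes $\mathsf G$ by an antisymmetric operator of finite rank. The two bilinear forms then agree on a closed subspace of finite codimension $d$, which we may shrink until they are invertible on it. Taking Schur complements, each kernel becomes that of an antisymmetric $d\times d$ matrix. Both dimensions have the parity of $d$, and the claim is proved.

On an even row the covariance is $O\mathsf GO^T$, with $\mathsf G$ taken on the adjacent odd row. Here $O$ is a product of at most three matrices, each a direct sum of complex orthogonal $2\times2$ blocks on neighbouring operators, with entries at most $e^{C\beta}$. So (3.4) still holds. Up to finite rank, $O$ is a direct sum of invertible operators on $H$ and $H^c$, so the claim holds too. We write $\mathsf G$ for either type of row.

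Place $\sigma_{i,j}$ next to the origin and take $u=u_N$ with $N=n^2$. Assume (3.9) for all $U_{N'}$ with $N'\ge N$. This fails with a probability decaying faster than any power of $n$. Then

$$|\mathsf G(x,x')|\le\Lambda e^{-\mu|x-x'|/2},\qquad\Lambda=C_*\exp(n^{2/5}).$$

Let $g$ be a unit vector in the kernel of $\mathsf G_{HH}$. From $\mathsf G^2=1$ we get $g=\mathsf G_{HH^c}\mathsf G_{H^cH}\,g$. So $g$ is at most $C_*\Lambda^2e^{-\mu l/2}$ at distance $l$ from the start of $H$. Truncating $g$ to $I$ shows that, for large $n$, the least singular value of $\mathsf G_{II}^2=1+YY^T$ is at most $C_*\Lambda^4e^{-\mu n/2}$.

Deleting the $4l$ rows of $Y$ nearest to the ends of $I$ leaves an operator of norm at most $C_*\Lambda e^{-\mu l/2}$. The singular value of $1+YY^T$ in position $4l+1$ is therefore at most $1+C_*\Lambda^2e^{-\mu l/2}$. The product of these bounds is at most $\exp(C_*\ln^2\Lambda)$. By (3.4),

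$$\langle\sigma_{i,j}\sigma_{i,j+n}\rangle_{u_N}^4\le\exp(C_*n^{4/5}-\mu n/2).$$

By (3.10), passing to the limit state changes each entry of $\mathsf G_{II}$ by at most $e^{-\mu n^2/5}$. The Pfaffian changes by at most $(2n)!\,(2\Lambda)^ne^{-\mu n^2/5}$, which is negligible. This proves the probability bound.

It follows that $\overline{|\langle\sigma_{i,j}\sigma_{i,j+n}\rangle|}$ is summable in $n$. The bounds on $q_N$ and $m_N$ follow by Cauchy–Schwarz over rows. ∎

The four phases now appear in a single system. Fix $\eta_0\in(1,51/50)$ and choose

$$p=1-\varepsilon,\qquad\gamma=1+\frac{4\varepsilon}{\eta_0L}.$$

Write the temperature as $T=2/(\eta L)$, so that cooling increases $\eta$. Then $y=\varepsilon^\eta$ and $\Delta=2\varepsilon(\eta/\eta_0-1)$. For small $\varepsilon$ the theorem gives the following, uniformly on compact subsets of the three open intervals.

| Temperature | Condition | Phase |
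|---|---|---|
| $9/10<\eta<1$ | $\lvert\Delta\rvert<2y$ | paramagnetic |
| $1<\eta<\eta_0$ | $\Delta<-2y$ | ferromagnetic |
| $\lvert\eta-\eta_0\rvert\le\varepsilon^{\eta_0-1}/10$ | $\lvert\Delta\rvert<2y$ | paramagnetic |
| $\eta>\eta_0$ | $\Delta>2y$ | antiferromagnetic |

The quenched model therefore has at least three transitions. The third line is the narrow region of [6]. It was conjectured there that $\overline{\langle\sigma_{i,j}\sigma_{i,j+n}\rangle^2}$ has a positive limit in this region, and part (ii) shows that the limit is zero.

The case $\gamma=1$ is also covered. Then $\Delta=-2\varepsilon$, and the ferromagnet gives way to the paramagnet at $y=\varepsilon(1+O(\varepsilon^{1/50}))$. A small density of quenched defects thus orders Villain's model, with a transition at $T\simeq2/\ln(1/\varepsilon)$.

## 6. Conclusions

Near the fully frustrated point, the low temperature paramagnet of Pasquini and Serva is not produced by annealing. It is present with quenched disorder, between a ferromagnet and an antiferromagnet. Their approximation gives its boundaries correctly to leading order, but the phase has no Edwards–Anderson order.

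The result has three limits. First, $\varepsilon_0$ is very small and we have not estimated it, so the values $p=0.82$, $\gamma=1.2$ studied in [6] are not covered. Second, (2.1) excludes strips of width $O(\varepsilon^{51/50})$ around the two lines, as well as the limit $T\to0$ at fixed $p$ and $\gamma$. We therefore say nothing about the order of the transitions. Third, the theorem concerns the state obtained with periodic boundary conditions along the rows. In the paramagnet we prove decay along the rows and the vanishing of the overlap. We do not prove pointwise decay in the vertical direction, nor uniqueness among all Gibbs states, although we expect both.
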